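# Aho–Corasick Automata and the XBW Transform in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Aho–Corasick automaton [CACM 1975] is the standard solution to dictionary matching, and the XBW transform of Ferragina et al. [FOCS 2005] is the standard way to index a labeled tree. For an input of size $n$ over an alphabet of size $\sigma$, both can be stored in $O(n\log\sigma)$ bits. Such an input can be read in $O(n/\log_\sigma n)$ time, yet the known constructions take $\Omega(n)$ time, even for binary alphabets.

We give the first sublinear-time constructions of both structures. They are deterministic, run in $O(n\min(1,\log\sigma/\sqrt{\log n}))$ time, and use $O(n\log\sigma)$ bits of working space. In particular, a dictionary of total length $m$ over a constant alphabet can be turned, in $O(m/\sqrt{\log m})$ time, into an $O(m)$-bit automaton with constant-time transitions. Both results follow from one theorem: within these bounds, arbitrary data attached to the nodes of a labeled tree can be rearranged from depth-first order into the lexicographic order of the node-to-root paths.

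## 1 Introduction

Let $\mathcal D$ be a set of patterns of total length $m$. Its *Aho–Corasick automaton* [1] is the trie of $\mathcal D$ together with *failure links*. The link of a node leads to the node spelling its longest proper suffix present in the trie. Over a constant alphabet, the automaton reports all $occ$ occurrences of the patterns in a text $T$, online, in $O(|T|+occ)$ time. The *XBW transform* [10] extends the Burrows–Wheeler transform (BWT) from strings to labeled trees. It lists the labels of the nodes, sorted by the label sequence leading from the parent to the root.

The two structures are closely related. Belazzougui [4] numbered the states of the automaton by their reversed strings, which is the order used by the XBW transform, and reduced its size from $O(m\log m)$ to $O(m\log\sigma)$ bits. Later work compressed it further [12, 16].

Construction time has not seen the same progress. The automaton is built in $O(m)$ time for constant alphabets [1] and for integer alphabets [8]. Its succinct form is built in $O(m)$ expected time from a suffix tree [4]. The XBW transform of an $n$-node tree is computed in $O(n)$ time and $O(n\log n)$ bits [10]. For a small alphabet, these running times exceed the time needed to read the input by a logarithmic factor. For strings, the corresponding barrier was broken by Kempa and Kociumaka [13]. Their algorithm does not carry over to trees, where the sample it relies on can contain half of all nodes (Section 3). This leaves the following question.

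> *Can the Aho–Corasick automaton and the XBW transform be built in $o(n)$ time from a packed input of size $n$?*

**Our Results.** We show that they can.

- The XBW transform of any ordered labeled tree can be computed in $O(n\min(1,\log\sigma/\sqrt{\log n}))$ time and $O(n\log\sigma)$ bits (Theorem 6.1). To our knowledge, this is the first improvement of the time bound since the transform was introduced.
- The succinct representation of the Aho–Corasick automaton can be computed within the same bounds, with $m$ in place of $n$. For constant $\sigma$, a structure that scans texts in $O(|T|+occ)$ time is ready after $O(m/\sqrt{\log m})$ time (Theorem 7.3).

Both are consequences of the next theorem. A *note* is a symbol attached to a node, and $\prec$ orders the nodes by their node-to-root label sequences. Section 2 has the precise definitions.

**Theorem 1.1 (Main result).** *Suppose that we are given the packed encoding of a labeled tree with notes, consisting of $n$ tokens over an alphabet of size $2\le\sigma\le n^{O(1)}$. We can output all notes, ordered by $\prec$ on their nodes, deterministically in $O(n\min(1,\log\sigma/\sqrt{\log n}))$ time and $O(n\log\sigma)$ bits of working space. The notes of one node keep their input order.*

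We do not prove that this time is optimal. However, the XBW transform of a path is a BWT. Computing the BWT of a binary string in $o(n/\sqrt{\log n})$ time would improve the Chan–Pătraşcu algorithm for counting inversions [7], as shown in [13].

**Related Work.** Kosaraju [17] introduced the suffix tree of a tree. Manzini [18] and Ohlebusch et al. [21] engineered constructions of the XBW transform and of failure links for string dictionaries. Cazaux and Rivals [6] related the transform to the BWT of a string collection, and Egidi and Manzini [9] showed how to merge two transforms. None of these algorithms runs in sublinear time.

For strings, the BWT can be built in linear time and compact space [5, 19]. The bounds of Theorem 1.1 are known for compressed suffix arrays and suffix trees [14]. Those structures spend $O(\log^\epsilon n)$ time per operation, whereas our automaton needs constant time per transition over constant alphabets. The offline decision version of dictionary matching on packed strings is studied in [15].

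We use three ideas from earlier work:

- Sampling positions by their context is the idea behind string synchronizing sets [13] and, earlier, winnowing [22].
- Grouping suffixes by a short distinguishing prefix, and ordering periodic suffixes by the direction and position of their first mismatch, come from [13, 14].
- Lemma 4.3 adapts the two-level wavelet tree construction of [3, 20].

**Organization of the Paper.** Section 2 fixes the notation, and Section 3 outlines the algorithm. Section 4 develops tools for packed forests. Section 5 proves Theorem 1.1. Sections 6 and 7 derive the two applications.

## 2 Preliminaries

We work in the word RAM with $\Theta(\log n)$-bit words. All sequences over $[0..\sigma)$ are *packed*, so a word holds $\Theta(\log_\sigma n)$ symbols.

A string is *primitive* if it is not a power of a shorter string. The *class* of a primitive string $H$ is the set of its rotations, and $H^\infty=HH\cdots$. We use a consequence of the periodicity lemma [11].

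**Fact 2.1.** *Let $H$ and $H'$ be primitive. If $H^\infty$ and $H'^\infty$ have a common substring of length at least $|H|+|H'|$, then $H$ and $H'$ are in the same class.*

### 2.1 Labeled Trees

A *labeled tree* is an ordered rooted tree in which every node $v$ has a label $\mathrm{lab}(v)\in[0..\sigma)$. The root, and no other node, has label $0$. Siblings may have equal labels. Every node counts as its own ancestor.

Let $\mathrm{str}(v)$ be the sequence of labels from $v$ up to the root, followed by infinitely many zeros. We write $u\prec v$ if $\mathrm{str}(u)$ is lexicographically smaller than $\mathrm{str}(v)$, or if the two strings are equal and $u$ precedes $v$ in preorder.

**Observation 2.2.** *Let $u'$ and $v'$ be the ancestors of $u$ and $v$ at the same distance $j$. Suppose that $\mathrm{str}(u)$ and $\mathrm{str}(v)$ agree on their first $j$ symbols. If $u'\ne v'$, then $u\prec v$ holds if and only if $u'\prec v'$. If $u'=v'$, then $u$ and $v$ are ordered by preorder.*

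*Proof.* The strings of $u,v$ compare in the same way as those of $u',v'$. If $u'\neq v'$ have equal strings, then they have equal depths. Their subtrees are then disjoint, so preorder ranks $u,v$ as it ranks $u',v'$. ∎

The *encoding* of a tree is produced by a depth-first traversal. It writes an *opening token*, which carries the label, on entering a node, and a *closing token* on leaving it. *Notes* are further tokens, each carrying a symbol from $[0..\sigma)$. They may be inserted anywhere between the two tokens of the root. A note belongs to the innermost node open at its position. A forest is encoded by concatenating the encodings of its trees; there we do not restrict the labels of roots.

### 2.2 Known Results

**Theorem 2.3** ([10]). *The nodes of a labeled tree with $t$ nodes and labels in $[0..t]$ can be sorted by $\prec$ in $O(t)$ time and $O(t)$ words.*

The algorithm in [10] sorts nodes by the strings of their parents. Giving every node one extra leaf child yields the form above.

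**Theorem 2.4** ([3, 20]). *Given a packed bitvector of length at most $n$, we can build in $O(n/\log n)$ time an $O(n)$-bit structure answering rank and selection queries in $O(1)$ time.*

## 3 Technical Overview

Let $\tau=\Theta(\log_\sigma n)$. We choose a set $\mathcal A$ of strings of length $\Theta(\tau)$ and call a node an *anchor* if its string begins with an element of $\mathcal A$. Every node will have an anchor ancestor at distance $O(\tau)$. The order of the nodes is then determined by short prefixes of their strings and by the order of the anchors. Given the anchors in sorted order, each with the small subtree that depends on it, a bit-parallel distribution finishes the job (Lemma 4.3).

**The Nonperiodic Nodes.** Away from periodic paths, a greedy rule selects $O(n/\tau)$ anchors. There are few enough of them to be handled one at a time.

**The Periodic Nodes.** Here trees differ from strings. A synchronizing set for a string takes no positions inside a long periodic run, and it takes some near the place where the run ends. Now consider a path labeled $aa\cdots a$ in which every node has a leaf child labeled $b$. The run ends at every leaf, so half of the nodes would be sampled.

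We therefore place anchors *inside* periodic paths, one per period, and accept that there may be $\Theta(n)$ of them. Only the topmost anchors of each run, the *heads*, must be few. An averaging argument over the phase and length of the periodic strings in $\mathcal A$ guarantees this (Lemma 5.2).

We sort the heads explicitly, together with the nonperiodic anchors. The remaining anchors form a forest below the heads, and their order is a level order of that forest. Level order can be computed on the packed encoding, without visiting nodes individually (Lemma 4.2).

**Summary of New Techniques.**

- We construct a context-based sample for trees that may be dense but has only $O(n/\tau)$ nodes requiring individual treatment.
- We reduce the sorting of all other sampled nodes to a packed level-order traversal.
- We obtain the failure links by sorting two copies of the trie, one below a smallest letter and one below a largest letter (Lemma 7.1).

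## 4 Auxiliary Tools

### 4.1 Packed Scans

Let $\tau=\lfloor(\log_\sigma n)/C\rfloor$ for a constant $C$, and assume $\tau\ge2$. We allow a total overhead of $\sigma^{O(\tau)}$ time and space, mostly for lookup tables. The constant in this exponent is absolute, so we can fix $C$ such that the overhead is $O(\sqrt n)$.

A *list* is a packed sequence stored in linked words. Appending $O(\tau)$ tokens takes $O(1)$ time, and words can be released once they have been read.

A *scan* reads tokens from left to right and keeps a state of $O(\tau\log\sigma)$ bits. For each token, it appends $O(\log\sigma)$ bits to each of $O(1)$ lists. By tabulating its behavior on blocks of $\tau$ tokens, we run a scan over $m$ tokens in $O(1+m/\tau)$ time.

### 4.2 Sorting by Level

In a *marked forest*, some nodes are marked, including all roots. A mark is stored in the opening and closing tokens of its node. The *level* of a node is the number of its marked ancestors minus one. The level of a token is that of its node.

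**Lemma 4.1.** *Given a marked forest with $m$ tokens and a power of two $b\le2\tau$, we can find in $O(1+(m/\tau)\log\tau)$ time a residue $r\in[0..b)$ such that at most $m/b$ marked nodes have level congruent to $r$ modulo $b$.*

*Proof.* We fix the bits of $r$ from the lowest to the highest. For each bit, we count the marked nodes in the two candidate residue classes and keep the smaller class. One count takes $O(1+m/\tau)$ time, using a table indexed by the current level modulo $b$ and the next $\tau$ tokens. If $m\le\tau$, a single lookup gives $r$. ∎

We call the marked nodes with level congruent to $r$ the *cut nodes*.

**Lemma 4.2.** *The $m$ tokens of a marked forest can be stably sorted by level, in increasing or decreasing order, in $O(1+(m/\tau)\log\tau)$ time and $O(1+m/\tau)$ words.*

*Proof.* Apply Lemma 4.1 with the least power of two $b\ge\tau$. A token of level $\ell$ lies in *band* $\lfloor(\ell-r)/b\rfloor+1$. The band changes only at the opening and closing tokens of cut nodes. Hence there are $O(1+m/\tau)$ bands, and the input splits into $O(1+m/\tau)$ segments, each within one band. We find the segment boundaries by table lookups and append each segment to the list of its band. This takes $O(1+m/\tau)$ time.

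Each band list encodes a marked forest with levels in $[0..b)$. We process the bands in the required order, using the following recursion on a forest with levels in $[0..h)$, starting from $h=b$.

- If $h=1$, output the forest.
- If the forest has at most $\tau$ tokens, sort it by one lookup.
- Otherwise, separate the tokens of level below $h/2$ from the others by a scan. Both parts encode marked forests with levels in $[0..h/2)$. Recurse on them in the required order.

At each of the $O(\log\tau)$ recursion depths, the calls with more than $\tau$ tokens take $O(m/\tau)$ time in total. Every other call takes $O(1)$ time and is either the initial call for a band or a child of such a large call. Each call releases its input, which gives the space bound. ∎

### 4.3 Distributing by Path

For a node $v$ of a forest, let $X(v)$ be the sequence of labels from $v$ up to, but excluding, the root of its tree.

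**Lemma 4.3.** *Consider a forest with $m$ tokens and height at most $4\tau$. For every string $X$, let $N_X$ be the list, in input order, of the notes of the nodes $v$ with $X(v)=X$. All lists $N_X$ can be computed in $O(m/\tau)+\sigma^{O(\tau)}$ words and*

1. *$O(m)+\sigma^{O(\tau)}$ time for every $\sigma$;*
2. *$O(m/\sqrt{\log n})+\sigma^{O(\tau)}$ time if $\sigma=O(1)$.*

*Proof.* For the first bound, read the tokens one by one. Keep $X(v)$ for the innermost open node $v$ in a word, and append each note to its list.

For the second bound, note that $\tau=\Theta(\log n)$. Regard all nodes as marked, and apply Lemma 4.1 with a power of two $b=\Theta(\sqrt{\log n})$. Let $c(v)$ be the nearest ancestor of $v$ that is a root or a cut node. We append every token of $v$ to a list $G_{X(c(v))}$. The destination changes only at the opening and closing tokens of cut nodes. A table indexed by the current path and the next $\tau$ tokens gives the next such token and the new destination. This step therefore takes $O(1+m/\tau+m/b)$ time.

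Nodes with the same path $X$ have equal depth, so their subtrees are disjoint. Thus each nonempty $G_X$ encodes a forest of height less than $b$. Its roots are exactly the nodes with path $X$, in input order.

Now process the strings $X$ by increasing length. A scan of $G_X$ sends the notes of its roots to $N_X$. It also sends the subtree of each child labeled $a$ to $G_{aX}$. There are $\sigma+1=O(1)$ output lists, and every list $G_{aX}$ filled in this way again has the form described above. Each token is scanned at most $b$ times. The total time is $O(m/b+mb/\tau)+\sigma^{O(\tau)}$, as claimed. ∎

### 4.4 Enclosing Parentheses

The last tool is a pioneer-style structure for balanced parentheses. We include a proof because we need a sublinear construction time.

**Lemma 4.4.** *Given a packed balanced sequence of $O(n)$ parentheses, we can build in $O(n/\log n)$ time an $O(n)$-bit structure that answers the following query in $O(1)$ time: return the opening position of the innermost pair that is open after the first $i$ symbols, if there is one.*

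*Proof.* Wrap the sequence in an extra pair and cut it into blocks of $\lfloor\frac14\log n\rfloor$ symbols. Read the blocks in order and maintain the stack of open parentheses. The stack entries that come from one block form a *group*. They are the first $k$ unmatched opening parentheses of that block, so we represent the group by the block and by $k$.

Suppose that the next block has $c$ unmatched closing parentheses. With this block we store the groups that meet the top $c+1$ stack entries, and a $(c+1)$-bit mask of their boundaries. The block pops all of these groups except possibly the last, and it pushes at most one group. Hence $O(n/\log n)$ groups are stored in total.

For a query, consider the prefix of the block that ends at position $i$. If it contains an unmatched opening parenthesis, a table returns the last one. Otherwise it has $j\le c$ unmatched closing parentheses, and the answer is entry $j+1$ from the top of the stack at the start of the block. The mask identifies the group of this entry, and a table locates the entry in its block. ∎

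## 5 Sorting the Notes

Fix a labeled tree with $n$ tokens, and let $\tau\ge2$ be as in Section 4.1. We first choose the anchors (Sections 5.1–5.3). We then describe the order of the nodes in terms of anchors (Section 5.4) and give the algorithm (Section 5.5).

### 5.1 Counting Prefixes

We read the encoding in blocks of $\tau$ tokens. The labels of the open nodes are kept on a packed stack, padded at the bottom with zeros. The *configuration* of a block consists of its tokens and the top $6\tau$ labels on the stack before it is read.

A block closes at most $\tau$ nodes. Its configuration therefore determines the first $5\tau$ symbols of $\mathrm{str}(v)$ whenever $v$ is opened or closed in the block, or is the parent of a node opened in it. The configuration also determines how the stack changes. So all configurations can be listed in $O(n/\tau)$ time.

**Lemma 5.1.** *In $O(n/\tau)+\sigma^{O(\tau)}$ time, we can compute, for every string $U$ of length at most $5\tau$, the number $f(U)$ of nodes $v$ such that $\mathrm{str}(v)$ begins with $U$.*

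*Proof.* Count how often each configuration occurs. Then add each count to $f(U)$ for every relevant prefix $U$ of every node opened in that configuration. ∎

### 5.2 The Periodic Anchors

Consider a class of primitive strings $H\ne0$ of length $p\le\tau/2$. Its *candidates* are the $p\tau$ distinct substrings of $H^\infty$ with lengths in $[\tau..2\tau)$. For a candidate $Y$, let $H_Y$ be its prefix of length $p$. A node $v$ is a *$Y$-head* if $\mathrm{str}(v)$ begins with $Y$ but not with $H_YY$.

**Lemma 5.2.** *In $\sigma^{O(\tau)}$ time, we can choose a set $\mathcal P$ containing one candidate from each class, such that the number of $Y$-heads, summed over $Y\in\mathcal P$, is at most $n/\tau$.*

*Proof.* Fix a class. Let $n_H$ be the number of nodes whose string begins with a length-$\tau$ substring of $H^\infty$. Only these nodes can be heads for its candidates.

For such a node $v$, let $\ell$ be the length of the longest prefix of $\mathrm{str}(v)$ with period $p$. If $v$ is a $Y$-head, then $Y$ is a prefix of $\mathrm{str}(v)$ and $\ell-p<|Y|\le\ell$. So $v$ is a head for at most $p$ candidates. Averaging over the $p\tau$ candidates, some candidate has at most $n_H/\tau$ heads. We can find it because the number of $Y$-heads is $f(Y)-f(H_YY)$.

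By Fact 2.1, no node is counted in $n_H$ for two different classes. Summing over the classes gives the bound. ∎

### 5.3 The Nonperiodic Anchors

A string is *free* if it has no substring in $\mathcal P\cup\{0^\tau\}$. A *window* is a substring of length $3\tau$.

**Lemma 5.3.** *A free string of length $4\tau$ has more than $\tau/2$ distinct windows.*

*Proof.* Suppose that two equal windows start at distance at most $\tau/2$. Their union is then a substring of $H^\infty$ for a primitive $H$ with $|H|\le\tau/2$. Its length exceeds $2\tau+|H|$, so it contains every candidate of this class, or $0^\tau$ if $H=0$. This is impossible in a free string. Hence the first $\lfloor\tau/2\rfloor+1$ windows are distinct. ∎

**Lemma 5.4.** *In $\sigma^{O(\tau)}$ time, we can choose a set $\mathcal S$ of free strings of length $4\tau$ such that:*

1. *$\sum_{Z\in\mathcal S}f(Z)\le4n/\tau$;*
2. *for every node $v$, the first $5\tau$ symbols of $\mathrm{str}(v)$ contain an element of $\mathcal A:=\mathcal P\cup\mathcal S\cup\{0^\tau\}$.*

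*Proof.* Initially, a string $Z$ of length $4\tau$ is *live* if it is free and $f(Z)>0$. We call $f(Z)$ its weight. For a string $W$ of length $3\tau$, let $\alpha(W)$ be the total weight of the live strings that contain $W$. Let $\beta(W)$ be the total weight of those that begin or end with $W$.

If the total live weight is $F>0$, then $\sum_W\beta(W)\le2F$. By Lemma 5.3, $\sum_W\alpha(W)\ge F\tau/2$. So some $W$ has $\alpha(W)>0$ and $\beta(W)\le(4/\tau)\alpha(W)$. We *pick* this $W$: we add to $\mathcal S$ the live strings that begin or end with $W$, and all strings containing $W$ stop being live. We repeat until no string is live.

Each round adds to $\mathcal S$ at most a $4/\tau$ fraction of the weight it removes. This proves the first claim.

For the second claim, let $U$ be the length-$5\tau$ prefix of $\mathrm{str}(v)$, and assume that $U$ is free. Then $v$ has depth greater than $4\tau$. So the length-$4\tau$ substrings of $U$, at offsets $0,\ldots,\tau$, begin the strings of ancestors of $v$ and are initially live.

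Let $W$ be the first picked string that occurs in $U$, say at offset $j\le2\tau$. When $W$ is picked, all these substrings are still live. If $j\le\tau$, the one at offset $j$ begins with $W$. Otherwise, the one at offset $j-\tau$ ends with $W$. In both cases a substring of $U$ enters $\mathcal S$. ∎

### 5.4 The Order of Nodes

No element of $\mathcal A$ is a substring of another. Indeed, the strings in $\mathcal S$ are free, have equal length, and are longer than the others. For the remaining strings, the claim follows from Fact 2.1.

**Definitions.** For $Y\in\mathcal A$, a node is a *$Y$-anchor* if its string begins with $Y$. The root is the only $0^\tau$-anchor. The *owner* of $v$ is its nearest ancestor that is an anchor. The *territory* of an anchor is the set of nodes it owns.

Let $X(v)$ be the labels from $v$ up to, but excluding, its owner. If the owner is a $Y$-anchor, put $Y(v)=Y$ and $D(v)=X(v)Y(v)$.

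The *leaders* are the root, the $Y$-anchors for $Y\in\mathcal S$, and the $Y$-heads for $Y\in\mathcal P$. By Lemmas 5.2 and 5.4, there are at most $1+5n/\tau$ leaders. Let $z(v)$ be the nearest ancestor of $v$ that is a leader. The nodes with a common value of $z(v)$ form a *zone*. Let $e(v)$ be the number of anchors other than $z(v)$ on the path from $v$ to $z(v)$.

**Lemma 5.5.** *The set $\{D(v)\}$ is prefix-free. Moreover, $|D(v)|\le5\tau$ and $|X(v)|\le4\tau$, and $D(v)$ determines $X(v)$ and $Y(v)$.*

*Proof.* The occurrence of $Y(v)$ at offset $|X(v)|$ is the leftmost occurrence of an element of $\mathcal A$ in $\mathrm{str}(v)$. Since no element contains another, every other occurrence ends later. So $D(v)$ is the shortest prefix of $\mathrm{str}(v)$ that contains an element of $\mathcal A$, and it contains exactly one occurrence. All claims follow from this and Lemma 5.4. ∎

**Lemma 5.6.** *Let $Y=Y(v)$. Then $z(v)$ is a $Y$-anchor. If $Y\notin\mathcal P$, then $z(v)$ owns $v$ and $e(v)=0$. If $Y\in\mathcal P$, then*
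$$\mathrm{str}(v)=X(v)\,H_Y^{\,e(v)}\,\mathrm{str}(z(v)),$$
*and the displayed prefix consists of the labels from $v$ up to, but excluding, $z(v)$.*

*Proof.* If $Y\notin\mathcal P$, the owner is a leader. So let $Y\in\mathcal P$ and $p=|H_Y|$, and let $a$ be a $Y$-anchor that is not a head. Then $\mathrm{str}(a)$ begins with $H_YY$, so the ancestor of $a$ at distance $p$ is a $Y$-anchor.

We claim that no anchor lies strictly between these two nodes. Suppose that some $Y'\in\mathcal A$ occurs in $\mathrm{str}(a)$ at an offset $i$ with $0<i<p$. It cannot contain the occurrence of $Y$ at offset $p$, so it lies inside $H_YY$. It is then too short to be in $\mathcal S$, and Fact 2.1 gives $Y'=Y$. But then $H_Y$ occurs at offset $i$ in $H_YH_Y$, which contradicts primitivity.

The lemma follows by repeating this step from the owner of $v$ until a head is reached. ∎

For a $Y$-head $z$ with $Y\in\mathcal P$, the string $\mathrm{str}(z)$ differs from $H_Y^\infty$ within its first $|H_YY|$ symbols. Put $s(z)=-1$ if $\mathrm{str}(z)$ is the smaller of the two, and $s(z)=+1$ otherwise. For all other leaders, put $s(z)=-1$. Define
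$$\mathrm{key}(v)=\bigl(D(v),\ s(z(v)),\ -s(z(v))\cdot e(v)\bigr),$$
and compare keys lexicographically.

**Lemma 5.7.** *For all nodes $u$ and $v$:*

1. *If $\mathrm{key}(u)<\mathrm{key}(v)$, then $\mathrm{str}(u)<\mathrm{str}(v)$.*
2. *If $\mathrm{key}(u)=\mathrm{key}(v)$, then the paths from $u$ to $z(u)$ and from $v$ to $z(v)$ have equal length and equal labels.*

*Proof.* The second claim is immediate from Lemma 5.6. For the first claim, if $D(u)\neq D(v)$, then Lemma 5.5 applies. Otherwise, $u$ and $v$ share $X$ and $Y$, and $Y\in\mathcal P$ because the keys differ. Write $H=H_Y$.

For every head $z$ and every $e\geq 0$, the string $H^e\,\mathrm{str}(z)$ lies on the same side of $H^\infty$ as $\mathrm{str}(z)$. This settles the case of different signs.

Now suppose that both signs equal $s$. By symmetry, consider the case $e(u)<e(v)$. After cancelling the prefix $XH^{e(u)}$, we compare $\mathrm{str}(z(u))$ with $H^{e(v)-e(u)}\,\mathrm{str}(z(v))$. The second string agrees with $H^\infty$ on its first $|HY|$ symbols. The first one leaves $H^\infty$ within these symbols, in the direction given by $s$. Hence $\mathrm{str}(u)<\mathrm{str}(v)$ if $s=-1$, and $\mathrm{str}(u)>\mathrm{str}(v)$ if $s=+1$. This matches the order of the keys. ∎

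The *leader tree* has the leaders as its nodes. The parent of a non-root leader $z$ is $z(u)$, where $u$ is the original parent of $z$. The label of $z$ is the rank, starting from $1$, of the pair $(\mathrm{lab}(z),\mathrm{key}(u))$ among all distinct such pairs. The root has label $0$, and children are ordered by the original preorder.

**Lemma 5.8.** *The order $\prec$ of the leader tree equals the original order $\prec$ restricted to the leaders.*

*Proof.* The two trees induce the same preorder on the leaders. It therefore suffices to show that the strings of two leaders compare in the same way in both trees, including equality. We use induction on depth.

In both trees, the root has the unique smallest string. If two non-root leaders have different labels in the leader tree, then their original labels or Lemma 5.7(1) give the same comparison. If they have equal labels, then by Lemma 5.7(2) their original strings agree up to their parents in the leader tree, and the induction hypothesis applies. ∎

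### 5.5 Construction Algorithm

**Proposition 5.9.** *If $\tau\ge2$, the notes can be sorted as in Theorem 1.1 in $O(n/\tau)$ words and $O(n)$ time. If $\sigma=O(1)$, the time is $O(n/\sqrt{\log n})$.*

*Proof.* We compute $\mathcal A$ by Lemmas 5.1, 5.2 and 5.4, and then proceed in four steps.

*Step 1: Extracting the zones.* We read the input again, as in Section 5.1. The configuration of a block determines which of its tokens open or close anchors and leaders. For every leader opened in the block, it also determines the string $Y$, the sign, and the value $D$ of the parent. We tabulate this information.

A second stack stores a record for each open leader. The record holds its sign, a list for its zone, and the number of currently open anchors in its zone other than the leader itself.

The opening and closing tokens of leaders split a block into segments. Each segment belongs to the zone of the innermost open leader. We append the segment to the list of that zone, with the anchors marked, and update the counter. A leader's own tokens go to its own zone.

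When a leader opens, let $u$ be its parent. The top record supplies $z(u)$, its sign, and $e(u)$, so we obtain $\mathrm{key}(u)$.

A block with $j$ leader tokens takes $O(1+j)$ time. In $O(n/\tau)$ time in total, we thus obtain the encodings of all zones and the leader tree with unranked labels.

*Step 2: Sorting the leaders.* The strings $D(v)$ are prefix-free, so padding them with zeros to length $5\tau$ preserves their order. Every unranked label is thus an $O(\log n)$-bit integer. We rank the labels by radix sort and apply Theorem 2.3. By Lemma 5.8, this sorts the leaders. The step takes $O(n/\tau+\sqrt n)$ time and space.

*Step 3: Sorting the anchors.* For each $Y\in\mathcal A$ and each sign $s$, concatenate, in $\prec$ order, the zones of those leaders that are $Y$-anchors with sign $s$. The result is a marked forest in which node $v$ has level $e(v)$.

Sort its tokens by Lemma 4.2, in increasing order of level if $s=-1$ and in decreasing order if $s=+1$. Let $F_Y$ be the result for $s=-1$ followed by the result for $s=+1$.

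We claim that $F_Y$ is the encoding of the forest formed by the territories of all $Y$-anchors, listed in $\prec$ order. The nodes of a territory have the level of its anchor. Two anchors of equal level have disjoint subtrees. So the stable sort makes each territory contiguous.

Anchors that differ in sign or level appear in the order of their keys, which is correct by Lemma 5.7(1). Anchors with equal sign and level have equal keys. They appear in the order of their leaders, and in preorder when they share a leader. This is correct by Lemma 5.7(2) and Observation 2.2.

The step takes $O((n/\tau)\log\tau)+\sigma^{O(\tau)}$ time.

*Step 4: Distributing the notes.* By Lemma 5.5, each $F_Y$ has height at most $4\tau$, so we can apply Lemma 4.3 to it. The list $N_X$ obtained from $F_Y$ contains the notes of exactly the nodes $v$ with $D(v)=XY$.

These nodes have equal depth in $F_Y$, so their notes do not interleave. The nodes appear in the order of their owners, and in preorder when they share an owner. By Observation 2.2, this is the order $\prec$. The notes of a single node were never reordered.

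Finally, we concatenate the nonempty lists in the lexicographic order of $XY$. This is correct because these strings are prefix-free.

Step 4 takes $O(n)$ time in general and $O(n/\sqrt{\log n})$ time for constant $\sigma$. It dominates the other steps. At all times, the lists hold $O(n)$ tokens, and all other data occupy $O(n/\tau+\sqrt n)$ words. ∎

### 5.6 Summary

*Proof of Theorem 1.1.* If $\tau<2$, then $\log\sigma=\Omega(\log n)$, so $O(n)$ words are allowed. We rank the labels by radix sort, apply Theorem 2.3, and move the notes one by one.

If $\tau\ge2$ and $\log\sigma>\sqrt{\log n}$, the claim is Proposition 5.9.

In the remaining case, let $q=\lceil\log\sigma\rceil$. Replace each non-root node by a path of $q$ nodes with labels in $\{1,2\}$. Read upward, the path spells the binary representation of the old label, most significant bit first, with $1$ for a zero bit and $2$ for a one bit. The lowest node of the path inherits the children and the notes. Replace each note by $q$ binary notes.

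This transformation is a scan. It produces $O(n\log\sigma)$ tokens over a constant alphabet, and it preserves the order $\prec$ on the nodes that carry notes. Proposition 5.9 sorts the new notes in $O(n\log\sigma/\sqrt{\log n})$ time and $O(n\log\sigma)$ bits. A final scan reassembles the symbols. ∎

## 6 The XBW Transform

Consider an ordered tree with $n$ nodes and arbitrary labels in $[0..\sigma)$. It is given as a packed balanced-parentheses sequence and the packed sequence of labels in preorder.

List its nodes in preorder, and sort them stably by the label sequence from the parent to the root. For each node in the resulting order, the XBW transform [10] records its label, whether it is a leaf, and whether it is the last child of its parent.

**Theorem 6.1.** *For $2\le\sigma\le n^{O(1)}$, the XBW transform can be computed in $O(n\min(1,\log\sigma/\sqrt{\log n}))$ time and $O(n\log\sigma)$ bits of working space.*

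*Proof.* Merge the two input sequences into an encoding, increase all labels by one, and add a new root labeled $0$. Immediately before the opening token of each original node $u$, insert a note holding the label and the leaf bit of $u$. This note belongs to the parent of $u$. Immediately before each closing token, insert a terminator note $\dashv$. All of this is done by table lookups in $O(n/\log_\sigma n)$ time, and the alphabet grows by a constant factor.

Theorem 1.1 outputs, for each node in $\prec$ order, the notes describing its children followed by $\dashv$. This is the XBW order. Indeed, if two parents have equal strings, then they have equal depth, and preorder lists all children of the first before all children of the second.

A node is a last child exactly when its note is followed by $\dashv$. One more scan records these bits and removes the terminators. ∎

## 7 The Aho–Corasick Automaton

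Let $\mathcal D$ consist of $d$ distinct nonempty patterns of total length $m$ over $[0..\sigma)$, where $2\le\sigma\le m^{O(1)}$. The input is their packed concatenation and their lengths.

At most $2\sqrt m$ patterns have length at most $\frac12\log_\sigma m$. Hence $d=O(m/\log_\sigma m)$, and we can afford $O(1)$ words per pattern.

### 7.1 The Data Structure

The *states* are the nodes of the trie of $\mathcal D$. A state is *terminal* if it spells a pattern. Let $R(v)$ be the reverse of the string spelled by $v$. Following Belazzougui [4], we number the states from $1$ in the lexicographic order of $R(v)$.

The failure links form the *failure tree*. In it, $v$ is an ancestor of $u$ exactly when $R(v)$ is a prefix of $R(u)$. With children ordered by their numbers, the preorder of this tree is the state numbering.

The *succinct automaton* consists of four sequences:

1. $G$, which lists, for each state in order, the labels of its outgoing trie edges followed by $\dashv$;
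2. $B$, the balanced-parentheses sequence of the failure tree;
3. $M$, a bitvector marking those parentheses of $B$ that belong to terminal states;
4. $I$, the input indices and lengths of the patterns, in the order of their terminal states.

### 7.2 Construction Algorithm

Shift the letters to $[2..\sigma+2)$, and put $\mathsf{lo}=1$ and $\mathsf{hi}=\sigma+2$. The *doubled trie* has a root labeled $0$ with two children, labeled $\mathsf{lo}$ and $\mathsf{hi}$. Each child is the root of a copy of the trie. Give every node of the first copy the note "(" and every node of the second copy the note ")".

**Lemma 7.1.** *Sorting the notes of the doubled trie yields $B$.*

*Proof.* The two copies of a state $v$ have the strings $R(v)\,\mathsf{lo}\,0^\infty$ and $R(v)\,\mathsf{hi}\,0^\infty$. Let $J(v)$ be the lexicographic interval between them.

Every letter lies strictly between $\mathsf{lo}$ and $\mathsf{hi}$. So if $R(v)$ is a proper prefix of $R(u)$, then $J(u)$ lies strictly inside $J(v)$. If neither string is a prefix of the other, then the intervals are disjoint. Thus the intervals nest exactly as the subtrees of the failure tree do. Their left endpoints appear in the order of the strings $R(v)$. ∎

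**Proposition 7.2.** *The succinct automaton can be computed in $O(m\min(1,\log\sigma/\sqrt{\log m}))$ time and $O(m\log\sigma)$ bits of working space.*

*Proof.* We first sort the patterns. Cut them into blocks of $\max(1,\lfloor\frac12\log_\sigma m\rfloor)$ symbols. Represent each block by its zero-padded value and its length, and replace the blocks by their ranks using radix sort. Then sort the resulting strings in time linear in their total length [2, Section 3.2]. This takes $O(m/\log_\sigma m)$ time. Within the same time, we compute the longest common prefix of each pattern with its predecessor.

Next we write the encoding of the trie. For each pattern in sorted order, we close nodes until we reach this common prefix. We then open one node for each remaining letter and flag the last one as terminal. At the end, we close all open nodes. Working on whole blocks, this also takes $O(m/\log_\sigma m)$ time.

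We apply Theorem 1.1 three times.

- We obtain $G$ by inserting notes as in the proof of Theorem 6.1.
- We obtain $B$ and $M$ from Lemma 7.1, adding the terminal flag to each note.
- We obtain $I$ by attaching to each terminal node a fixed number $O(\lceil\log_\sigma m\rceil)$ of notes that spell the index and the length of its pattern.

Each instance has $O(m)$ tokens over an alphabet of size $O(\sigma)$. ∎

### 7.3 Implementation of Queries

Assume $\sigma=O(1)$. We simulate the transitions as in [4, 16]. For each letter $c$, a scan of $G$ produces a bitvector $E_c$ marking the states that have an outgoing edge labeled $c$. Another scan produces the subsequence $B'$ of $B$ marked by $M$. We apply Theorem 2.4 to all these bitvectors and to $B$, $B'$ and $M$, and Lemma 4.4 to $B$ and $B'$. This takes $O(m/\log m)$ time. Each of the following operations then takes $O(1)$ time.

- *Trie transition.* State $i$ has an edge labeled $c$ exactly when $E_c[i]=1$. Its target is $1+k_c+\mathrm{rank}_1(E_c,i)$, where $k_c$ is the number of edges with labels smaller than $c$.
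- *Failure link.* Let $j$ be the position of the $i$th opening parenthesis of $B$. The innermost pair open after $j-1$ symbols is the failure target of state $i$. A rank query converts it into a state number.
- *Reporting.* With the same $j$, let $j'=\mathrm{rank}_1(M,j)$. The innermost pair of $B'$ open after $j'$ symbols is the longest pattern that is a suffix of the current state. The pairs enclosing it are the shorter such patterns. We obtain each in $O(1)$ time, and its rank among the opening parentheses of $B'$ is its position in $I$.

### 7.4 Summary

Running the algorithm of Aho and Corasick [1] with these operations gives our final result.

**Theorem 7.3.** *Given a packed dictionary of total length $m$ over an alphabet of size $2\le\sigma\le m^{O(1)}$, its succinct Aho–Corasick automaton can be constructed deterministically in $O(m\min(1,\log\sigma/\sqrt{\log m}))$ time and $O(m\log\sigma)$ bits of working space. If $\sigma=O(1)$, then in $O(m/\sqrt{\log m})$ time we obtain an $O(m)$-bit structure that reads any text $T$ online and reports all $occ$ occurrences of the patterns in $O(|T|+occ)$ time.*

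For larger alphabets, we can encode each letter by a separator followed by $\lceil\log\sigma\rceil$ bits. The second statement then gives an $O(m\log\sigma)$-bit structure that is built in $O(m\log\sigma/\sqrt{\log m})$ time and scans a text in $O(|T|\log\sigma+occ)$ time.

## References

[1] A. V. Aho and M. J. Corasick. Efficient string matching: An aid to bibliographic search. *Commun. ACM* 18(6), 1975.

[2] A. V. Aho, J. E. Hopcroft, and J. D. Ullman. *The Design and Analysis of Computer Algorithms*. Addison-Wesley, 1974.

[3] M. Babenko, P. Gawrychowski, T. Kociumaka, and T. Starikovskaya. Wavelet trees meet suffix trees. SODA 2015.

[4] D. Belazzougui. Succinct dictionary matching with no slowdown. CPM 2010.

[5] D. Belazzougui. Linear time construction of compressed text indices in compact space. STOC 2014.

[6] B. Cazaux and E. Rivals. Linking BWT and XBW via Aho-Corasick automaton: Applications to run-length encoding. CPM 2019.

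[7] T. M. Chan and M. Pătraşcu. Counting inversions, offline orthogonal range counting, and related problems. SODA 2010.

[8] S. Dori and G. M. Landau. Construction of Aho Corasick automaton in linear time for integer alphabets. CPM 2005.

[9] L. Egidi and G. Manzini. Lightweight merging of compressed indices based on BWT variants. arXiv:1903.01465, 2019.

[10] P. Ferragina, F. Luccio, G. Manzini, and S. Muthukrishnan. Compressing and indexing labeled trees, with applications. *J. ACM* 57(1), 2009. Preliminary version in FOCS 2005.

[11] N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16(1), 1965.

[12] W.-K. Hon, T.-H. Ku, R. Shah, S. V. Thankachan, and J. S. Vitter. Faster compressed dictionary matching. *Theor. Comput. Sci.* 475, 2013.

[13] D. Kempa and T. Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. STOC 2019.

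[14] D. Kempa and T. Kociumaka. Breaking the $O(n)$-barrier in the construction of compressed suffix arrays and suffix trees. SODA 2023.

[15] D. Kempa and T. Kociumaka. On the hardness hierarchy for the $O(n\sqrt{\log n})$ complexity in the word RAM. STOC 2025.

[16] D. Kosolobov and N. Sivukhin. Compressed multiple pattern matching. CPM 2019.

[17] S. R. Kosaraju. Efficient tree pattern matching. FOCS 1989.

[18] G. Manzini. XBWT tricks. SPIRE 2016.

[19] J. I. Munro, G. Navarro, and Y. Nekrich. Space-efficient construction of compressed indexes in deterministic linear time. SODA 2017.

[20] J. I. Munro, Y. Nekrich, and J. S. Vitter. Fast construction of wavelet trees. *Theor. Comput. Sci.* 638, 2016.

[21] E. Ohlebusch, S. Stauß, and U. Baier. Trickier XBWT tricks. SPIRE 2018.

[22] S. Schleimer, D. S. Wilkerson, and A. Aiken. Winnowing: Local algorithms for document fingerprinting. SIGMOD 2003.
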